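\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\H{\mathcal{H}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\FF{\mathfrak{F}}
\def\cB{\overline{B}}
\def\res{\mathbin{\llcorner}}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\Lip{Lip}
\newcommand\step[1]{\medskip\noindent\emph{#1}}

\title{Rounding maps and minimal candidates\\for the Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Feuvrier's existence theorem. In a class of closed sets stable under Lipschitz deformations, some minimizing sequence converges in local Hausdorff distance to an almost-minimal set whose measure does not exceed the infimum, and the cores of lower dimension behave in the same way. The competitors need not be rectifiable. The proof rests on one explicit map, which rounds each coordinate separately. It uses no polyhedral complexes, no varifolds, no monotonicity formula and no prior result about quasiminimal sets.
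\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $U\subset\R^n$ be open and bounded, and let $\FF$ be a family of relatively closed subsets of $U$, preserved by Lipschitz deformations with compact support. Given an integer $0\le d<n$ and a continuous weight $h\colon U\to[1,M]$, one would like to minimize
\[
J_h^d(F)=\int_F h\,d\H^d
\]
over $\FF$. A minimizer need not exist, but Feuvrier \cite{Feu09} showed that there is always a good substitute when the infimum is finite (the full statement is theorem~\ref{main}):

\begin{quotation}\itshape
Some minimizing sequence converges, in local Hausdorff distance, to an almost-minimal set $E$ with $J_h^d(E)\le\inf_\FF J_h^d$. Moreover $E$ splits into cores of dimensions $d,d-1,\ldots,0$, and each core is almost-minimal away from the previous ones.
\end{quotation}

The obstacle is that neither measure nor minimality passes easily to Hausdorff limits. Feuvrier makes the competitors uniformly quasiminimal by projecting them onto polyhedral grids adapted to their tangent planes. The grids come from a separate paper \cite{Feu12}, and the conclusion from David's limiting theorem \cite{Dav03}.

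Later work reaches the top-dimensional part of the result through weak limits of measures, as proposed by De Lellis, Ghiraldin and Maggi \cite{DGM17}. De Philippis, De Rosa and Ghiraldin \cite{DDG16} treat rectifiable competitors, using a monotonicity formula and Preiss's theorem. Fang and Kolasi\'nski \cite{FK18}, following Almgren \cite{Alm68}, use varifolds and a smooth deformation theorem. The closest proof to ours is Labourie's \cite{Lab21}, on which the recent existence theorem of \cite{DL25} relies. It avoids Preiss's theorem and varifolds, and combines Federer--Fleming projections with an adaptation of David's argument.

We also take a weak limit $\mu$, and we shorten the rest in two ways.

First, we replace the Federer--Fleming projection by a formula: apply a staircase function to each coordinate, and cut off (lemma~\ref{rounding}). There is no induction on skeleta, no choice of projection centers and no extension from faces. The measure estimate is an average of a product of functions of one variable. Irregular sets disappear at no extra cost, because only linear coordinate projections are involved.

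Second, we do not analyse the deformation $f$ against which minimality is tested. In David's argument, $f$ must be rebuilt so that it identifies pieces of the approximating sets whenever it identifies pieces of the limit set $A$. We leave $f$ alone and squeeze a neighborhood of its \emph{image} $f(A)$ (lemma~\ref{squeezing}). This is possible before $A$ is known to be rectifiable, and it gives
\[
\mu(L)\le J_h^d\bigl(\text{rectifiable part of }f(A\cap L)\bigr)
\]
for compact sets $L$ that contain the support of $f$. This one inequality yields the rectifiability of $A$ and the sharp upper bound for $\mu$. Together with the usual lower bound, it also yields the minimality of $A$.

The plan is the following. Section~1 fixes the definitions and lists the textbook facts that we use. The deepest is the Besicovitch--Federer projection theorem, which \cite{Feu09} needs as well. Section~2 builds the deformations. Section~3 takes the limit and treats the lower-dimensional cores. One inequality about these cores is printed in \cite{Feu09} with too large a comparison class. We prove it for competitors with the same higher-dimensional cores as $E$, and show in section~\ref{example} that it is false without this restriction.

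Several ingredients are borrowed. Averaging over translates of a grid and counting intersections with the dual cells come from the deformation theorem, especially in White's form \cite{Fed69,Whi99}. Our staircase resembles the ``opening'' of Sobolev maps in \cite{BL01}, and the covering of a box by cubes is as in \cite{DO80}. Removing irregular sets with the projection theorem is Almgren's idea \cite{Alm68}; see also \cite{Feu09,Pug16}. Maps that collapse a neighborhood of most of a rectifiable set are central in \cite{Dav03,Lab21}. Cutting thin hairs goes back to Reifenberg \cite{Rei60}. The iteration over shells in lemma~\ref{cutting} and the hole argument in step~5 of theorem~\ref{limit} follow \cite{DS00,DDG16}, and step~1 is the hole-filling iteration of \cite{GG82}. The papers cited above also contain results that we do not address, such as polyhedral approximation, anisotropic integrands and sliding boundaries.

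\section{Preliminaries}

Throughout, $U\subset\R^n$ is open and bounded and $h\colon U\to[1,M]$ is continuous. We view $J_h^d$ as an outer measure on $U$, so that $\H^d\le J_h^d\le M\H^d$, and we write $J$ for it when the dimension is clear. The letter $C$ denotes constants depending only on $n$ and $M$. We put
\[
B(X,r)=\{x\colon\dist(x,X)<r\},\qquad\cB(X,r)=\{x\colon\dist(x,X)\le r\}.
\]

\subsection{Deformations and almost-minimal sets}

\begin{definition}[Deformations]
Let $W\subset\R^n$ be open. A deformation in $W$ is a Lipschitz map $\phi\colon\R^n\to\R^n$ joined to the identity by a continuous homotopy $(\phi_t)$ whose support
\[
\bigcup\bigl\{\{x,\phi_t(x)\}\colon x\in\R^n,\ t\in[0,1],\ \phi_t(x)\ne x\bigr\}
\]
is relatively compact in $W$. It is a $\delta$-deformation if the support has diameter at most $\delta$. We write $\xi_\phi=\{x\colon\phi(x)\ne x\}$.
\end{definition}

These are the maps of \cite{Feu09}, extended by the identity. They are stable under composition, and they preserve relative closedness in any open set containing $W$. Every deformation that we build is a composition of maps for which the straight-line homotopy works.

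\begin{definition}[Minimality]
Let $V\subset U$ be open, and let $A$ be closed in $V$ with locally finite $\H^d$ measure in $V$. We say that $A$ is $J_h^d$-minimal in $V$ if
\[
J_h^d(A\cap\xi_f)\le J_h^d(f(A\cap\xi_f))
\]
for every deformation $f$ in $V$. We say that $A$ is almost-minimal in $V$ with gauge $\tilde h$ if, for $0<\delta<\diam U$ and every $\delta$-deformation $f$ in $V$,
\[
\H^d(A\cap\xi_f)\le(1+\tilde h(\delta))\,\H^d(f(A\cap\xi_f)).
\]
As usual, a gauge is a nondecreasing function with values in $[0,\infty]$ and limit $0$ at $0$.
\end{definition}

\subsection{Cores and local Hausdorff limits}\label{cores}

The cores of a set $X$ are defined for $l=d,d-1,\ldots,0$ by
\begin{gather*}
\ker^l(X)=\{x\in X\colon\H^l(X\cap B(x,r))>0\text{ for all }r>0\},\\
\ker_d^l(X)=\ker^l\Bigl(X\setminus\bigcup_{l<j\le d}\ker_d^j(X)\Bigr).
\end{gather*}
The sets $\ker_d^l(X)$ partition $X$. Taking cores commutes with intersecting with an open set, and $X\setminus\ker^l(X)$ is $\H^l$-null. Hence, for $l<d$ and $O$ open, the cores of $X$ of dimension greater than $l$ miss $O$ exactly when $\H^{l+1}(X\cap O)=0$. In that case $\ker_d^l(X)\cap O=\ker^l(X\cap O)$, and \emph{a deformation in $O$ leaves these higher cores unchanged}. Indeed, the image is still $\H^{l+1}$-null in $O$, and it agrees with $X$ off a compact subset of $O$.

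We write $X_k\to X$ in $V$ when $X$ is closed in $V$ and
\begin{itemize}
\item $\dist(x,X_k)\to0$ for every $x\in X$;
\item every compact subset of $V\setminus X$ misses $X_k$ for $k$ large.
\end{itemize}
This is the standard local Hausdorff convergence of \cite{Dav03}. It is the notion meant in \cite{Feu09}: the formula given there truncates both sets by a compact set, and if read literally it would not have the sequential compactness that is used there.

\subsection{Rectifiable and irregular sets}

Let $K$ be a Borel set with $\H^d(K)<\infty$. We use the following facts, for which see \cite[Chapters 15, 16 and 18]{Mat95} and \cite[2.10.10--11]{Fed69}.
\begin{enumerate}
\item[(R1)] $K$ is the disjoint union of two Borel sets $K_R$ and $K_I$, unique up to null sets. The set $K_R$ is rectifiable: up to a null set, it is covered by countably many graphs of $1$-Lipschitz maps $P\to P^\perp$ over $d$-planes $P$. The set $K_I$ is irregular: it meets every rectifiable set in a null set.
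\item[(R2)] (Besicovitch--Federer.) The orthogonal projection of $K_I$ onto almost every $d$-plane is $\H^d$-null.
\item[(R3)] If $p$ is the orthogonal projection onto a $d$-plane $P$, then $y\mapsto\#(K\cap p^{-1}(y))$ is measurable and its integral over $P$ is at most $\H^d(K)$.
\item[(R4)] If $K$ is rectifiable, then at $\H^d$-almost every $x\in K$ we have $\H^d(K\cap B(x,r))\sim\omega_dr^d$ as $r\to0$, and there is a $d$-plane $P$ through $x$ such that $\H^d(K\cap B(x,r)\setminus B(P,\tau r))=o(r^d)$ for all $\tau>0$.
\end{enumerate}
Here $\omega_d$ is the volume of the unit ball of $\R^d$. For $d=0$ these facts are trivial, with $K_R=K$ and $\omega_0=1$. We also use weak compactness and differentiation of Radon measures \cite[Chapters 1 and 2]{Mat95}, and the following comparison \cite[Theorem 6.9]{Mat95}.
\begin{enumerate}
\item[(R5)] If $\mu$ is a Radon measure and $\limsup_{r\to0}r^{-d}\mu(\cB(x,r))\ge\lambda>0$ at every point of a Borel set $A$, then $\H^d\res A\le C\lambda^{-1}\mu$.
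\end{enumerate}

\section{Rounding, cutting and squeezing}

In this section $0\le d<n$ is fixed and $J=J_h^d$.

\subsection{Rounding onto a translated grid}

The first lemma sends a neighborhood $N$ of a compact set into finitely many faces of a grid, while controlling the image of a second set $F$. It will matter that $N$ does not depend on $F$.

\begin{lemma}[Rounding]\label{rounding}
There is $C_0\ge1$, depending only on $n$, with the following property. Let $K$ be compact with $\H^{d+1}(K)=0$, and let $r>0$. There is an open set $N\supset K$ such that, for every $F\subset\R^n$, some deformation $\phi$ in $B(K,r)$ satisfies $\Vert\phi-\Id\Vert_\infty<r$ and:
\begin{enumerate}
\item[(a)] $\H^d(\phi(F))\le C_0\H^d(F)$;
\item[(b)] $\H^d(\phi(N))\le C_0r^{d-n}(r+\diam K)^n$;
\item[(c)] if $\H^d(K)<\infty$, then $\H^d(\phi(N))\le C_0\H^d(K_R)$;
\item[(d)] if $C_0\H^d(K)<r^d$, then $\H^d(\phi(N))=0$.
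\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $r=3n$. If $\H^d(K)<\infty$, we use (R2) to choose orthonormal coordinates in which $K_I$ has a null projection onto each coordinate $d$-plane.

For $0<\eta<1/4$, define a nondecreasing staircase $\sigma\colon\R\to\R$ by
\[
\sigma(t)=\frac t{2\eta}\ \text{ on }[-\eta,\eta],\qquad\sigma(t)=\frac12\ \text{ on }[\eta,1-\eta],\qquad\sigma(t+1)=\sigma(t)+1.
\]
The function $\sigma(t)-t$ is $1$-periodic and bounded by $1/2$. Let $\chi\colon\R^n\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B(K,1)$ and to $0$ off $B(K,2)$. For $a\in[0,1]^n$ put
\[
\Sigma_a(x)=\bigl(a_i+\sigma(x_i-a_i)\bigr)_{1\le i\le n},\qquad\phi_a(x)=x+\chi(x)\bigl(\Sigma_a(x)-x\bigr).
\]
The map $\phi_a$ moves points by at most $\sqrt n/2$, so it is a deformation in $B(K,r)$. We shall choose first $\eta$ and then $a$. Means are taken over $a\in[0,1]^n$, and $\alpha$ ranges over the $d$-element subsets of $\{1,\ldots,n\}$.

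\step{The image of $F$.} We claim that, for each $\eta$, $\H^d(\phi_a(F))$ is bounded by a measurable function $g(a)$ with mean at most $C\H^d(F)$. This is obvious if $d=0$, so let $d\ge1$.

Consider a set $X$ of diameter $\rho>0$, and enclose it in a cube $\prod_i[t_i,t_i+\rho]$. The identity
\begin{multline*}
\phi_a(x)-\phi_a(y)=(1-\chi(x))(x-y)+\chi(x)\bigl(\Sigma_a(x)-\Sigma_a(y)\bigr)\\
+(\chi(x)-\chi(y))\bigl(\Sigma_a(y)-y\bigr)
\end{multline*}
shows that $\phi_a(X)$ lies in a box with sides
\[
s_i=2\rho+\sigma(t_i+\rho-a_i)-\sigma(t_i-a_i).
\]
Let $s$ be the $d$-th largest side. The box is covered by at most $2^ds^{-d}\sum_\alpha\prod_{i\in\alpha}s_i$ cubes of side $s$. Each $s_i$ depends only on $a_i$ and, by periodicity, has mean $3\rho$. So each product has mean $(3\rho)^d$. Thus $\phi_a(X)$ is covered by cubes of diameter at most $C\rho/\eta$, and the sum of the $d$-th powers of their diameters is bounded by a continuous function of $a$ with mean at most $C\rho^d$.

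Now cover $F$ by sets of diameters $0<\rho_m\le1/j$ with $\sum_m\rho_m^d\le C\H^d(F)+1/j$, and add up these bounds. The claim follows from Fatou's lemma as $j\to\infty$.

\step{The image of a neighborhood of $K$.} Given $a$, call an index $i$ \emph{critical} for $x$ if $x_i-a_i\in\Z$. Let $Q_a(x)$ be the product whose $i$-th factor is the interval $[x_i-\frac12,x_i+\frac12]$ if $i$ is critical, and the point $a_i+\lfloor x_i-a_i\rfloor+\frac12$ otherwise. This is a face of the unit grid with vertices $a+(\frac12+\Z)^n$, and its dimension is the number of critical indices. The set
\[
Y_a=\bigcup_{x\in K}Q_a(x)
\]
consists of at most $C(1+\diam K)^n$ faces and does not depend on $\eta$. For each $a$,
\begin{equation}\label{inclusion}
\Sigma_a(B(K,\eta))\subset Y_a\quad\text{for all sufficiently small }\eta.
\end{equation}
Indeed, for $x\in K$ pick $0<u_x<1/4$ with $3u_x<\dist(x_i-a_i,\Z)$ for every noncritical $i$. Then $\Sigma_a(B(x,2u_x))\subset Q_a(x)$ whenever $\eta\le u_x$. Finitely many balls $B(x,u_x)$ cover $K$, and any $\eta$ below their radii will do.

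The projections of $K$ onto the coordinate $(d+1)$-planes are null. So, for almost every $a$, no point of $K$ has more than $d$ critical indices. For such $a$ we have $\H^d(Y_a)\le C(1+\diam K)^n$, and also
\[
\H^d(Y_a)\le\nu(a):=\sum_\alpha\#\{x\in K\colon x_i-a_i\in\Z\text{ for all }i\in\alpha\}.
\]
Suppose that $\H^d(K)<\infty$, and denote by $p_\alpha$ the coordinate projections. The sets $p_\alpha(K_I)$ are null, so (R3) gives
\[
\int_{[0,1]^n}\nu(a)\,da=\sum_\alpha\int_{\R^d}\#\bigl(K_R\cap p_\alpha^{-1}(y)\bigr)\,dy\le\binom nd\H^d(K_R).
\]

\step{Choice of the parameters.} Lebesgue outer measure is continuous along increasing unions. By \eqref{inclusion} we can therefore fix $\eta$ so that $\Sigma_a(B(K,\eta))\subset Y_a$ for a set of $a$ of outer measure greater than $1/2$. Put $N=B(K,\eta)$, and note that $\phi_a=\Sigma_a$ on $N$.

Given $F$, Markov's inequality provides an $a$ in this set, outside the null set excluded above, at which $g$ and (if $\H^d(K)<\infty$) $\nu$ are at most four times their means. Then $\phi=\phi_a$ satisfies (a), (b) and (c). Under the hypothesis of (d), with $C_0$ large enough, the integer $\nu(a)$ is less than $1$ and so vanishes.
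\end{proof}

\subsection{Two consequences}

Where a set has little mass, we can remove all of it and gain a fixed fraction of what was removed.

\begin{lemma}[Cutting]\label{cutting}
There is $c>0$, depending only on $n$ and $M$, with the following property. Let $F$ be closed in an open set $V\subset U$, with $J(F)<\infty$. Let $K$ be compact and $r>0$, with $\cB(K,r)\subset V$ and $J(F\cap\cB(K,r))\le cr^d$. Then some deformation $\phi$ in $B(K,r)$ satisfies
\[
\H^d(\phi(F)\cap K)=0\qquad\text{and}\qquad J(\phi(F))\le J(F)-\tfrac12J(F\cap K).
\]
\end{lemma}

\begin{proof}
Fix $\frac12\le q<1$ with $C_0M(1-q^n)\le\frac12$, and then $0<c<(1-q)^n/C_0$. Put $r_j=q^jr$ and $X_j=F\cap\cB(K,r_j)$. If $J(X_{j+1})\le q^nJ(X_j)$ for all $j\ge0$, then $J(F\cap K)=0$ and the identity works. Otherwise, at the first $j$ where this fails,
\[
J(X_j)\le q^{nj}cr^d\le cr_j^d\qquad\text{and}\qquad J(X_j\setminus X_{j+1})\le(1-q^n)J(X_j).
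\]
Apply lemma~\ref{rounding} to the compact set $X_{j+1}$, the radius $(1-q)r_j$ and the set $X_j\setminus X_{j+1}$. The resulting $\phi$ fixes $F\setminus X_j$. By (d), $\phi(X_{j+1})$ is null. By (a), $J(\phi(X_j\setminus X_{j+1}))\le\frac12J(X_j)$. Hence $J(\phi(F))\le J(F)-\frac12J(X_j)$, and $X_j\supset F\cap K$. Finally, $\phi$ moves points by less than $(1-q)r_j\le r_{j+1}$, so $\phi(F\setminus X_{j+1})$ misses $K$.
\end{proof}

The next lemma improves the constant in lemma~\ref{rounding}(c) to $1$. We project onto graphs near most of $K_R$, and round only what is left. The grid therefore never has to follow the tangent planes.

\begin{lemma}[Squeezing]\label{squeezing}
Let $W\subset U$ be open, let $K\subset W$ be compact with $\H^d(K)<\infty$, and let $\epsilon>0$. There is an open set $N$ with $K\subset N\subset W$ such that, for every $F\subset W$, some deformation $\phi$ in $W$ satisfies
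\[
J(\phi(N\cup F))\le J(K_R)+C\epsilon+C\H^d(F).
\]
\end{lemma}

\begin{proof}
By (R1) there are finitely many disjoint compact sets $G_i\subset K_R$, each contained in a $1$-Lipschitz graph $\Gamma_i$, whose union $G$ satisfies $\H^d(K_R\setminus G)\le\epsilon$. Let $p_i\colon\R^n\to\Gamma_i$ be the vertical projection onto the graph. The map $p_i-\Id$ is $2$-Lipschitz and vanishes on $G_i$. For $t>0$, let $\chi_i\colon\R^n\to[0,1]$ be $t^{-1}$-Lipschitz, equal to $1$ on $B(G_i,t)$ and to $0$ off $B(G_i,2t)$. Put
\[
\psi=\Id+\sum_i\chi_i\,(p_i-\Id),\qquad\Gamma=\bigcup_i\Gamma_i\cap\cB(G_i,3t).
\]
For small $t$ the $\chi_i$ have disjoint supports, $\psi$ is a $7$-Lipschitz deformation in $W$, and $\psi(B(G,t))\subset\Gamma\subset W$. Since $G$ is closed, we can fix $t$ so small that also
\[
\H^d(\Gamma\setminus G)\le\epsilon\qquad\text{and}\qquad\H^d(K\cap B(G,2t)\setminus G)\le\epsilon.
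\]

The compact set $K'=\psi(K\setminus B(G,t))$ has finite measure, and
\[
K'\subset K_I\cup(K_R\setminus G)\cup\psi\bigl(K\cap B(G,2t)\setminus G\bigr).
\]
So $K'$ meets every rectifiable set in measure at most $C\epsilon$. This applies to $K'_R$ and to $\Gamma$. We can thus choose $r>0$ such that $B(K',r)\subset W$ and $\Gamma'=\Gamma\cap B(K',r)$ has measure at most $C\epsilon$. Let $N'$ be given by lemma~\ref{rounding} for $K'$ and $r$, and put
\[
N=W\cap\bigl(B(G,t)\cup\psi^{-1}(N')\bigr).
\]

Given $F$, let $\phi'$ be the deformation that lemma~\ref{rounding} provides for the set $\Gamma'\cup\psi(F)$, and put $\phi=\phi'\circ\psi$. As $\phi'$ fixes $\Gamma\setminus\Gamma'$,
\[
\phi(N\cup F)\subset\Gamma\cup\phi'(N')\cup\phi'\bigl(\Gamma'\cup\psi(F)\bigr).
\]
We have $J(\Gamma)\le J(K_R)+M\epsilon$. By (c) and (a), the other two sets have measure at most $C\epsilon$ and $C\epsilon+C\H^d(F)$.
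\end{proof}

\section{Construction of the minimal candidate}

\subsection{Limits of locally minimizing sequences}

We still work in one dimension $0\le d<n$, with $J=J_h^d$. The following notion is local because the lower cores may have infinite total measure.

\begin{definition}[Locally minimizing sequences]
Let $V_k\subset V\subset U$ be open sets such that each compact subset of $V$ lies in $V_k$ for $k$ large. Let $F_k$ be closed in $V_k$, with $J(F_k)<\infty$. We say that $(F_k)$ is locally minimizing in $V$ if there are numbers $\epsilon_k\to0$ such that $J(F_k)\le J(\phi(F_k))+\epsilon_k$ for every deformation $\phi$ in $V_k$.
\end{definition}

If such a $\phi$ is the identity off a Borel set $X$, then subtracting $J(F_k\setminus X)$ gives
\begin{equation}\label{compare}
J(F_k\cap X)\le J(\phi(F_k\cap X))+\epsilon_k.
\end{equation}

\begin{theorem}[Limit in one dimension]\label{limit}
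Let $(F_k)$ be locally minimizing in $V$. After passing to a subsequence, there are deformations $\phi_k$ in $V_k$ and a set $A=\ker^d(A)$ such that:
\begin{itemize}
\item $J(\phi_k(F_k))\le J(F_k)$ and $\ker^d(\phi_k(F_k))\to A$ in $V$;
\item $J\res F_k$ converges weakly to $J\res A$ in $V$, so that $J(A)\le\liminf J(F_k)$;
\item $A$ is rectifiable and $J$-minimal in $V$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\mu_k=J\res F_k$.

\step{Step 1: a weak limit.} Suppose that $\cB(x,2r)\subset V_k$, and put $m(t)=\mu_k(\cB(x,t))$. For $r\le s<t\le2r$, apply lemma~\ref{rounding} to $K=F_k\cap\cB(x,s)$, the radius $t-s$ and the set $F_k\cap\cB(x,t)\setminus K$. By \eqref{compare}, (a) and (b),
\[
m(s)\le m(t)\le C\bigl(m(t)-m(s)\bigr)+Cr^n(t-s)^{d-n}+\epsilon_k.
\]
Hence $m(s)\le\theta m(t)+r^n(t-s)^{d-n}+\epsilon_k$, where $\theta=C/(C+1)$. Fix $0<q<1$ with $q^n>\theta$ and iterate along the radii $(2-q^j)r$. Since $m(2r)$ is finite, we get
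\[
m(r)\le\sum_{j\ge0}\theta^j\bigl((1-q)^{-n}q^{-nj}r^d+\epsilon_k\bigr)\le C(r^d+\epsilon_k).
\]
So a subsequence of $(\mu_k)$ converges weakly to a Radon measure $\mu$ on $V$. Let $A$ be its support in $V$.

\step{Step 2: a rough lower bound.} With $c$ as in lemma~\ref{cutting}, we have
\begin{equation}\label{density}
\mu(\cB(x,2r))\ge cr^d\qquad\text{whenever }x\in A\text{ and }\cB(x,2r)\subset V.
\end{equation}
Otherwise that lemma applies to $F_k$ and $K=\cB(x,r)$ for $k$ large, and gives $\mu_k(K)\le2\epsilon_k$. Then $\mu(B(x,r))=0$, which contradicts $x\in A$. By (R5) it follows that $\H^d\res A\le C\mu$. In particular $A$ has locally finite measure.

\step{Step 3: Hausdorff convergence.} Take compact sets $K_j\subset V\setminus A$ whose interiors increase to $V\setminus A$, and radii $r_j>0$ with $L_j=\cB(K_j,r_j)\subset V\setminus A$. For each $j$ we have $\mu_k(L_j)\to0$. After a further extraction, we may assume that $L_k\subset V_k$ and $\mu_k(L_k)\le\min(cr_k^d,1/k)$.

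Lemma~\ref{cutting} gives deformations $\phi_k$ such that $\phi_k(F_k)$ is null in $K_k$, agrees with $F_k$ off $L_k$, and satisfies $J(\phi_k(F_k))\le J(F_k)$. Both sets then have mass at most $1/k$ in $L_k$, so the new sequence has the same weak limit $\mu$. It is still locally minimizing, because deformations can be composed. We rename it $(F_k)$.

Now $\ker^d(F_k)$ misses the interior of $K_k$. For $k$ large it meets any given open ball $B\subset V$ centered on $A$, since $\liminf\mu_k(B)\ge\mu(B)>0$. Thus $\ker^d(F_k)\to A$ in $V$.

\step{Step 4: the main inequality.} Let $f$ be a deformation in $V$, and let $L\subset V$ be a compact set containing $\xi_f\cup f(\xi_f)$. We claim that
\begin{equation}\label{key}
\mu(L)\le J\bigl(f(A\cap L)_R\bigr).
\end{equation}
Given $\epsilon>0$, take an open set $W\supset L$ with $\overline W\subset V$ and $\mu(\overline W\setminus L)<\epsilon$. The set $K=f(A\cap L)\subset L$ is compact and has finite measure. Let $N$ be its neighborhood from lemma~\ref{squeezing}. The compact set $T=\overline W\setminus f^{-1}(N)$ misses $A\cap L$. So $\mu(T)<\epsilon$, and $\mu_k(T)<\epsilon$ for $k$ large.

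We have $f(F_k\cap W)\subset N\cup f(F_k\cap W\cap T)$. Let $\psi_k$ be the deformation that lemma~\ref{squeezing} provides for the set $f(F_k\cap W\cap T)$. For $k$ large, $\psi_k\circ f$ is a deformation in $V_k$ and is the identity off $W$. By \eqref{compare},
\[
\mu_k(W)\le J(K_R)+C\epsilon+C\Lip(f)^d\epsilon+\epsilon_k.
\]
As $\mu(L)\le\liminf\mu_k(W)$ and $\epsilon$ is arbitrary, \eqref{key} follows.

With $f=\Id$ every compact $L\subset V$ is allowed, so $\mu\le J\res A_R$. Then $\H^d(A_I)\le C\mu(A_I)=0$ by step~2. Hence $A$ is rectifiable and $\mu\le J\res A$.

\step{Step 5: the sharp lower bound.} We show that $\mu=J\res A$. By differentiation of $\mu$ with respect to $\H^d\res A$, it is enough to prove
\begin{equation}\label{sharp}
\liminf_{r\to0}\frac{\mu(\cB(x,r))}{\omega_dr^d}\ge h(x)
\end{equation}
at each $x\in A$ where (R4) holds. Let $P$ be the tangent plane at $x$ and $p$ the orthogonal projection onto $P$. Fix a small $\tau>0$. Let $B''\subset B'\subset B$ be the open balls with center $x$ and radii $(1-2\tau)r$, $(1-\tau)r$ and $r$. For $r$ small we have $\cB\subset V$,
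\begin{equation}\label{flat}
A\cap\cB\subset B(P,\tau r)\qquad\text{and}\qquad\mu(\cB\setminus B')\le C\tau r^d.
\end{equation}
The inequality follows from (R4) and $\mu\le M\H^d\res A$. So does the inclusion: if it failed at $y$, then by \eqref{density} the ball $\cB(y,\tau r/2)$ would carry mass at least $c(\tau r/4)^d$ outside $B(P,\tau r/2)$.

Fix such an $r$. By step~3, the compact set $X_k=\ker^d(F_k)\cap\cB$ lies in the slab $B(P,\tau r)$ for $k$ large. We claim that
\begin{equation}\label{nohole}
p(X_k)\supset P\cap B''\qquad\text{for }k\text{ large}.
\end{equation}
This gives $\mu(\cB)\ge\limsup\mu_k(\cB)\ge\omega_d(1-2\tau)^dr^d\min_{\cB}h$. Letting $r\to0$ and then $\tau\to0$ proves \eqref{sharp}.

To prove \eqref{nohole}, suppose that $p(X_k)$ misses a point $z\in P\cap B''$. Put $\psi=\Id+\chi\,(p-\Id)$, where $\chi\colon\R^n\to[0,1]$ is $(\tau r)^{-1}$-Lipschitz, equal to $1$ on $B'$ and to $0$ off $B$. On the slab, $\psi$ is $3$-Lipschitz and moves points by less than $\tau r$. In particular $\psi(X_k\setminus B')$ misses $B''$.

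Next take a small closed ball $D\subset B''$, centered at $z$, that misses the compact set $p(X_k)$. Let $\pi$ be the identity off $B''$, the radial projection from $z$ to $\partial B''$ on $B''\setminus D$, and affine on each radius of $D$, with $\pi(z)=z$. Both $\psi$ and $\pi$ are Lipschitz, preserve $\cB$ and fix the complement of $B$. So they are deformations in $V_k$, and
\[
\pi(\psi(X_k))\subset(P\cap B'\setminus B'')\cup\psi(X_k\setminus B').
\]
Since $F_k\cap B\setminus X_k$ is null, \eqref{compare} gives
\[
\mu_k(B)\le C\tau r^d+C\mu_k(\cB\setminus B')+\epsilon_k.
\]
If this happened for infinitely many $k$, then $\mu(B)\le C\tau r^d$ by \eqref{flat}. For $\tau$ small in terms of $n$ and $M$, this contradicts \eqref{density}.

\step{Step 6: minimality.} For $f$ and $L$ as in step~4, we now have
\[
J(A\cap L)=\mu(L)\le J(f(A\cap L))\le J(f(A\cap\xi_f))+J(A\cap L\setminus\xi_f).
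\]
Subtracting the last term, which is finite, shows that $A$ is $J$-minimal. Finally $A=\ker^d(A)$, because $A$ is the support of $J\res A$.
\end{proof}

\subsection{Descent through the cores}

Feuvrier's theorem follows by applying theorem~\ref{limit} once in each dimension.

\begin{theorem}[Existence of a minimal candidate]\label{main}
Let $U\subset\R^n$ be open and bounded, and let $0\le d<n$. Let $\FF$ be a nonempty family of relatively closed subsets of $U$, stable under deformations in $U$, with $\inf_\FF\H^d<\infty$. Let $h\colon U\to[1,M]$ satisfy, for some gauge $\tilde h$,
\begin{equation}\label{modulus}
h(y)\le\bigl(1+\tilde h(\Vert x-y\Vert)\bigr)h(x)\qquad\text{for all distinct }x,y\in U.
\end{equation}
Then there are sets $E_k\in\FF$ and a relatively closed set $E\subset U$ such that:
\begin{itemize}
\item $E_k\to E$ in $U$;
\item $J_h^d(E)\le\inf_\FF J_h^d=\lim J_h^d(E_k)$;
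\item $E$ is almost-minimal in $U$ with gauge $\tilde h$.
\end{itemize}
Moreover, for $0\le l\le d$, put $E^l=\ker_d^l(E)$ and $U^l=U\setminus\bigcup_{l<j\le d}E^j$. Then:
\begin{enumerate}
\item[(i)] $\ker_d^l(E_k)\to E^l$ in $U^l$;
\item[(ii)] $J_h^l(E^l)\le J_h^l(\ker_d^l(F))$ for every $F\in\FF$ with $\ker_d^j(F)=E^j$ for $l<j\le d$;
\item[(iii)] $E^l$ is $J_h^l$-minimal in $U^l$, and almost-minimal there, in dimension $l$, with gauge $\tilde h$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{modulus}, $h$ is continuous. We construct sets $A^d,\ldots,A^0$ in this order; they will turn out to be the cores of $E$. Along the way we write $U^d=U$, $U^{l-1}=U^l\setminus A^l$ and
\[
m_l=\inf\bigl\{J_h^l(F\cap U^l)\colon F\in\FF,\ F\supset U\setminus U^l\bigr\},
\]
with $\inf\emptyset=\infty$. Note that $m_d=\inf_\FF J_h^d<\infty$. At the end of stage $l$ we want a sequence $(E_k)$ in $\FF$ with $J_h^d(E_k)\to m_d$ such that, for $l\le j\le d$,
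\begin{equation}\label{induction}
\begin{gathered}
A^j=\ker^j(A^j)\text{ is $J_h^j$-minimal in }U^j,\qquad J_h^j(A^j)\le m_j,\\
\ker_d^j(E_k)\to A^j\text{ in }U^j.
\end{gathered}
\end{equation}

Suppose that the stages above $l$ are complete. If $Y\subset U^l$ is $\H^{l+1}$-null and $X=A^d\cup\dots\cup A^{l+1}\cup Y$, then
\begin{equation}\label{identify}
\ker_d^j(X)=A^j\qquad\text{for }l<j\le d.
\end{equation}
This follows by descending induction on $j$, because $X\cap U^j$ is the union of an $\H^j$-null set and of $A^j=\ker^j(A^j)$, which is closed in $U^j$.

We now arrange that $F_k=E_k\cap V_k$ is locally minimizing for $J_h^l$ in $U^l$, for some open sets $V_k$ that miss the cores of $E_k$ of dimension greater than $l$.

\step{First case: $m_l<\infty$.} This includes the initial stage $l=d$. We discard any previous sequence, let $(E_k)$ be a minimizing sequence for $m_l$ with $J_h^l(E_k\cap U^l)<\infty$, and take $V_k=U^l$. The class defining $m_l$ is stable under deformations in $U^l$, so $(F_k)$ is locally minimizing. If $l<d$, then by \eqref{identify} the higher cores of $E_k$ are exactly the $A^j$. So \eqref{induction} still holds for $j>l$, and $m_d\le J_h^d(E_k)=J_h^d(A^d)\le m_d$.

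\step{Second case: $m_l=\infty$.} Here $l<d$, and we keep the previous sequence. Choose open sets $V_k$ increasing to $U^l$ and radii $r_k>0$ with $\cB(V_k,2r_k)\subset U^l$. By \eqref{induction}, each compact subset of $U^l$ eventually misses the higher cores of $E_k$. After extracting from $(E_k)$, we may assume that they miss $\cB(V_k,2r_k)$.

Then $K=E_k\cap\cB(V_k,r_k)$ is compact and $\H^{l+1}$-null. Apply lemma~\ref{rounding} to it, in dimension $l$ and with radius $r_k$. The resulting $\phi$ satisfies $\phi(E_k)\cap V_k\subset\phi(K)$, which has finite $\H^l$ measure by (b). Among the images of $\phi(E_k)$ under deformations in $V_k$, choose one that minimizes $J_h^l(\,\cdot\,\cap V_k)$ to within $1/k$, and rename it $E_k$. Now $(F_k)$ is locally minimizing. By section~\ref{cores}, the higher cores have not changed, and hence neither has $J_h^d(E_k)$.

\medskip
In both cases we apply theorem~\ref{limit} to $(F_k)$, in dimension $l$. We call the limit $A^l$ and replace $E_k$ by $\phi_k(E_k)\in\FF$. This does not change the higher cores or increase $J_h^d(E_k)$. Since $\ker_d^l(E_k)\cap V_k=\ker^l(E_k\cap V_k)$, we obtain \eqref{induction} for $j=l$. The bound $J_h^l(A^l)\le m_l$ comes from theorem~\ref{limit} in the first case and is trivial in the second. This completes stage $l$.

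After stage $0$, put $E=A^d\cup\dots\cup A^0=U\setminus U^{-1}$, which is closed in $U$. By \eqref{identify} with $l=-1$ and $Y=\emptyset$, we have $E^l=A^l$ for all $l$. This gives (i). Since the cores of $E_k$ cover $E_k$, and $U\setminus E\subset U^l\setminus E^l$ for each $l$, (i) implies that $E_k\to E$ in $U$.

A set $F$ as in (ii) contains $U\setminus U^l$, and $J_h^l(\ker_d^l(F))=J_h^l(F\cap U^l)\ge m_l$. This proves (ii).

For (iii), let $f$ be a $\delta$-deformation in $U^l$, with nonempty support $S$. Since $E^l$ is $J_h^l$-minimal,
\[
(\inf\nolimits_Sh)\,\H^l(E^l\cap\xi_f)\le(\sup\nolimits_Sh)\,\H^l(f(E^l\cap\xi_f)),
\]
and $\sup_Sh\le(1+\tilde h(\delta))\inf_Sh$ by \eqref{modulus}. Finally, $E\setminus E^d$ is $\H^d$-null, so the measure bound and the almost-minimality of $E$ follow from those of $E^d$.
\end{proof}

\subsection{An example about the comparison class}\label{example}

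In \cite{Feu09}, inequality (ii) is printed for all $F\in\FF$ with $F\setminus U^l=E\setminus U^l$. For $l=d$ this is the same as our condition. For $l<d$, \eqref{identify} shows that the only additional sets $F$ it allows are those with a core of dimension greater than $l$ that meets $U^l$. These have to be excluded.

Take $U=\{x\in\R^3\colon1<\Vert x\Vert<2\}$, $d=2$ and $h=1$. Let $\FF$ consist of the relatively closed sets that contain a continuous path $\gamma\colon\mathopen]0,1\mathclose[\to U$ along which $\Vert\gamma\Vert$ tends to $1$ at one end and to $2$ at the other. This class is stable under deformations, and $\inf_\FF\H^2=0$.

Any limit $E$ of members of $\FF$ meets every sphere $\{\Vert x\Vert=t\}$ with $1<t<2$, so $\H^1(E)\ge1$. If also $\H^2(E)=0$, as the theorem requires, then $E^2=\emptyset$, $U^1=U$ and $\H^1(E^1)\ge1$. Now let $F$ be the intersection of $U$ with a plane through the origin. Then $F\in\FF$ and $F\setminus U^1=E\setminus U^1$, but $\ker_2^1(F)=\emptyset$. So no choice of $E$ satisfies the unrestricted inequality.

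\end{document}
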